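\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=16cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,bm,cite}
\numberwithin{equation}{section}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\qc}{q_{\rm c}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Equilibration of right-handed electrons\\[1mm]
at next-to-leading order}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The rate at which right-handed electrons reach chemical equilibrium in
the symmetric phase of the Standard Model is known at leading order. We
derive the complete correction of relative order $g$. It is caused by
soft gauge bosons and by soft Higgs bosons. The latter open three
momentum regions which have no counterpart in thermal photon production;
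in one of them all particles at the Yukawa vertex are soft. The cutoffs
separating the regions cancel in the sum. The result consists of an
explicit expression, which contains the entire $g^3\ln g$ term, and of
two convergent integrals over leading order quantities. The logarithmic
term lowers the rate. The two integrals are not evaluated numerically.
\end{abstract}

\section{Introduction}

The lepton number of right-handed electrons $e_{\rm R}$ is nearly
conserved in the early Universe, down to temperatures of about $10^5$~GeV.
The time at which the Yukawa coupling $h_e$ finally erases it matters for
the survival of a primordial baryon asymmetry \cite{CDEO,CKO}, for the
growth of hypermagnetic fields \cite{JS}, and for leptogenesis through
neutrino oscillations \cite{ARS}.

Early estimates of the rate used inverse Higgs decays \cite{CDEO} and
$2\to2$ scattering \cite{CKO,GGS}. The full leading order (LO) result, of
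order $h_e^2g^2\ln(1/g)$ and $h_e^2g^2$, was obtained by B\"odeker and
Schr\"oder \cite{BS}, building on work on sterile neutrinos \cite{ABB}.
It requires Landau-Pomeranchuk-Migdal (LPM) and hard thermal loop (HTL)
resummation. To our knowledge it has not been improved since. The next
term is suppressed only by the ratio of a screening mass to the
temperature, and the SU(2) Debye mass is about $0.8\,T$.

Corrections of this type are known for photon production \cite{photon}
and for jets \cite{GMT} in QCD, and for the damping of active neutrinos
\cite{JL}. They rest on Caron-Huot's light-cone methods \cite{CH}. That
the corresponding sterile neutrino rate involves further momentum
regions at this order is noted in \cite{BGLS}. The Yukawa problem differs
from photon production because one of the fields at the vertex is a
scalar, whose soft modes are highly occupied.

In this paper we derive the next-to-leading order (NLO) rate. We follow
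the strategy of \cite{photon}. From the literature we take the LO rate
\cite{BS}, the Yang-Mills collision kernel \cite{CH}, the gauge boson
contribution to the asymptotic masses \cite{CHmass}, and the NLO sum rule
for a soft fermion \cite{photon,GMT}. The three regions with a soft Higgs
boson, their matching to the other regions, and the total rate are new.
The derivation is within resummed thermal perturbation theory, and the
list of regions is established by power counting.

Section~\ref{s:gen} recalls the LO rate and identifies the regions.
Multiple soft scattering is treated in section~\ref{s:lpm},
semi-collinear processes in section~\ref{s:sc}, and soft particles at the
Yukawa vertex in section~\ref{s:soft}. The result is
equation~\eqref{result} in section~\ref{s:res}. Susceptibilities and
integrals are computed in the appendices.

\paragraph{Notation and conventions}
Four-vectors are capitals, the signature is $(+,-,-,-)$, and
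$v=(1,0,0,1)$. We use $p^-=v\cdot P$ and $p^+=(p^0+p^z)/2$. The symbol
$\int_P$ or $\int_{\vec p}$ includes $(2\pi)^{-1}$ for each component.
Momenta of order $T$ are hard, those of order $gT$ are soft. In power
counting $g^2$ stands for any squared gauge coupling, for $h_t^2$, or for
the coefficient $\lambda$ of $(\varphi^\dagger\varphi)^2$. The index
$f=\ell,e$ labels the leptons, and $a=W,B$ the gauge groups, with
$g_W=g$, $g_B=g'$. A gauge boson of either group is called $V$.

\section{Equilibration rate and momentum regions}
\label{s:gen}

\subsection{Leading order}

The density of $L\equiv L_{e\rm R}$ obeys $\dot n_L=-\Gamma\mu_L$, and it
relaxes with the rate $\gamma=(\chi^{-1})_{LL}\Gamma$, where $\chi$ is
the matrix of susceptibilities. At order $h_e^2$ the Kubo formula
\cite{BL,BS} reads
\begin{align}
 \Gamma=\frac{h_e^2}{T}\int d^4x\,\langle O(x)O^\dagger(0)\rangle,
 \qquad O=\overline{e_{\rm R}}\,\varphi^\dagger\ell .
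 \label{kubo}
\end{align}
We absorb the couplings into the quadratic Casimirs,
\begin{align}
 (C_\ell,C_e,C_\varphi)^W=\tfrac34g^2\,(1,0,1),\qquad
 (C_\ell,C_e,C_\varphi)^B=\tfrac14g'^2\,(1,4,1),
\end{align}
and define $C_{ij}=(C_i+C_j-C_k)/2$ for distinct $i,j,k$. The asymptotic
lepton masses, the Higgs mass $m\equiv m_\varphi$ and the Debye masses are
\begin{align}
 m_f^2=\frac{T^2}{4}\sum_aC_f^a,\qquad
 m^2=\frac{T^2}{16}(3g^2+g'^2+4h_t^2+8\lambda),\qquad
 M_a^2=\frac{11}{6}g_a^2T^2 .
\end{align}
We work well above the electroweak crossover, where $m>m_\ell,m_e$
\cite{BS}. The index $a$ is omitted when one gauge group is considered at
a time.

We take all momenta as incoming and allow energies of both signs. The
occupancies of two fermions and one boson then combine into
\begin{align}
 \F(p_\ell,p_e)=\Big[8\cosh\frac{p_\ell}{2T}\,\cosh\frac{p_e}{2T}\,
 \Big|\sinh\frac{p_\ell+p_e}{2T}\Big|\Big]^{-1}.
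\end{align}
The LO rate of \cite{BS} has three parts. The collinear one is
\begin{align}
 \Gamma^{\rm LPM}=\frac{h_e^2}{16\pi^3T}\int dp_\ell\,dp_e\,
 \frac{\F\;I}{p_\ell^2\,p_e^2\,|p_\varphi|},\qquad
 I={\rm Re}\int_{\vec h}\vec h\cdot\vec f(\vec h),
 \label{LPM}
\end{align}
where $p_\varphi=-p_\ell-p_e$,
$\vec h=p_e\vec p_{\ell\perp}-p_\ell\vec p_{e\perp}$, and
\begin{gather}
 2\vec h=i\,\delta E\,\vec f(\vec h)+\sum_a\sum_{\{ij\}}C^a_{ij}
 \int_{\vec l_\perp}c_a(l_\perp)
 \big[\vec f(\vec h)-\vec f(\vec h+p_k\vec l_\perp)\big],
 \label{inteq}\\
 \delta E=-\frac{\vec h^2}{2p_\ell p_ep_\varphi}+\sum_i\frac{m_i^2}{2p_i},
 \qquad c_a(l)=\frac{T}{l^2}-\frac{T}{l^2+M_a^2}.
\end{gather}
The sum is over the three pairs of particles, and $k$ is the third one.
Without collisions $I=\int_{\vec h}\vec h^2\,2\pi\delta(\delta E)$, which
describes the Higgs decay. The second part is soft lepton exchange,
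\begin{align}
 \Gamma^{\rm soft}=\frac{h_e^2T}{32}\sum_f\int_{\vec r}
 \frac{m_f^2}{\vec r^2+m_f^2},
 \label{LOsoft}
\end{align}
with transverse momenta $\vec r$ below a cutoff. The third is $2\to2$
scattering of massless particles above this cutoff. The matrix elements
of \cite{BS} with a gauge boson can be written as
\begin{align}
 \sum|\mathcal M|^2=4h_e^2\sgn(p_\ell p_e)
 \Big[C_\ell\frac{s_{eV}}{s_{\ell V}}+C_e\frac{s_{\ell V}}{s_{eV}}
 +2C_{\ell e}\Big],\qquad s_{ij}=2P_i\cdot P_j .
 \label{M2}
\end{align}
Each sign assignment enters $\Gamma$ with a factor $1/T$, the phase space
measure, and the occupancies.

\subsection{Soft fields on the light cone}

Soft bosons have the classical occupancy $T/q^0$. The HTL self-energy of
the Higgs field is just the mass term. With $\omega=q^-$, its correlator
per isospin component therefore gives the measure
\begin{align}
 \int_Q\frac{T}{|q^0|}\,2\pi\delta(Q^2-m^2)
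 =\int\frac{d\omega}{2\pi}\int_{\vec q_\perp}\frac TN,\qquad
 N\equiv\vec q_\perp^2+\omega^2+m^2,\qquad q^0=\frac{N}{2\omega}.
 \label{measure}
\end{align}

For the gauge field we need a form of the sum rules of
\cite{AGZ,CH}. Let $J^\mu$ be real, with $J\cdot L=0$ and $l^-\ne0$, and
let $J^-$ and $\vec J_\perp$ be independent of $l^+$. The retarded
correlator of $J\cdot A$ is
\begin{align}
 \mathcal R=\frac{\vec J_{\rm T}^2}{\Pi_{\rm T}-L^2}
 -\frac{(J^0)^2}{\vec l^2+\Pi_{\rm L}},
\end{align}
where T means transverse to $\vec l$. In the gauge $v\cdot A=0$ one sees
that $J\cdot A$ is a combination of the $v_\mu F^{\mu\nu}$ with
$l^+$-independent coefficients. By causality $\mathcal R$ is thus analytic
for ${\rm Im}\,l^+>0$, and
$\int\frac{dl^+}{2\pi}\frac{2T}{l^0}{\rm Im}\,\mathcal R
=T[\mathcal R|_{l^0=0}-\mathcal R|_{l^+=\infty}]$.
At $l^0=0$ we have $\Pi_{\rm T}=0$ and $\Pi_{\rm L}=M^2$. For
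$l^+\to\infty$, $\vec J_{\rm T}^2$ stays bounded while
$J^0\simeq-l^+J^-/l^-$, so that $\mathcal R\to-(J^-/l^-)^2$. Hence
\begin{align}
 \int\frac{dl^+}{2\pi}\langle|J\cdot A|^2\rangle
 =T\Big[(J^0)^2\Delta-\frac{J\cdot J}{\vec l^2}
 +\Big(\frac{J^-}{l^-}\Big)^2\Big]_{l^0=0},\qquad
 \Delta\equiv\frac1{\vec l^2}-\frac1{\vec l^2+M^2}.
 \label{sumrule}
\end{align}

\subsection{Contributions of relative order $g$}
\label{s:count}

A hard loop costs $g^2$. The phase space of a particle, weighted with its
occupancy, is of order $T^2$ if it is hard, $gT^2$ for a soft boson, and
$g^2T^2$ for a soft fermion. We sort the cuts of \eqref{kubo} by the
number of hard particles, not counting those inside hard thermal loops.

\emph{Four hard particles.} The eikonal couplings of soft gauge bosons
cancel between real and virtual terms, since $O$ is a singlet and all
states are summed over. The remaining soft couplings and the thermal
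masses give corrections of at most $O(g^2)$.

\emph{Three hard particles.} These must be nearly collinear. If
$\delta E\sim g^2T$, equation \eqref{inteq} applies, and its masses and
kernel receive $O(g)$ corrections. If $\delta E\sim gT$, the process is a
$2\to2$ scattering with one soft boson, which can be $V$ or $\varphi$.
Such processes are called semi-collinear \cite{photon}. Top quark
scattering has only external fermions and a constant matrix element, so
it has no term of this kind.

\emph{Two hard particles.} One is converted into the other by a soft
field. This is a lepton for $\varphi\leftrightarrow e_{\rm R},\ell$, and
the Higgs field for $\ell\leftrightarrow e_{\rm R}$. In the expansion in
soft over hard momenta the first order terms are odd in the hard energy,
and cancel between its two signs.

\emph{No hard particle.} The phase space is of order $(gT)^8$, each
lepton spectral function is of order $(gT)^{-1}$, and the Higgs spectral
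function divided by $q^0$ is of order $(gT)^{-3}$. This gives
$\Gamma\sim h_e^2(gT)^3$, again an NLO term.

The LO integrals extend into the semi-collinear and soft regions, with
approximations which fail there. In each region we therefore subtract the
LO integrands from the correct one. The differences diverge
logarithmically where two regions meet. We separate the regions with a
transverse momentum cutoff $\qc$ and an energy cutoff $\Lambda$,
\begin{align}
 gT\ll\qc\ll\sqrt g\,T,\qquad gT\ll\Lambda\ll T,
\end{align}
and drop terms which vanish as powers of these ratios.

\section{Multiple soft scattering}
\label{s:lpm}

At NLO the collision term is still a sum over pairs \cite{CH}, so that
only the parameters of \eqref{inteq} change. A hard particle receives the
squared mass $C\,Z_g$ from the gauge field, with $Z_g=T^2/6-TM/(2\pi)$
\cite{CHmass}. The Higgs boson also scatters off other Higgs bosons,
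through gauge boson exchange and through $\lambda$. The forward amplitudes
are constant and add $(\sum_aC_\varphi^a+6\lambda)\langle|\varphi|^2\rangle$,
where $\langle|\varphi|^2\rangle=T^2/12-Tm/(4\pi)$ per isospin component.
The $T^2$ terms reproduce the LO masses, apart from the top quark loop,
which has no $O(g)$ correction. The other terms give
\begin{align}
 \delta m_f^2=-\frac{T}{2\pi}\sum_aC_f^aM_a,\qquad
 \delta m_\varphi^2=-\frac{T}{4\pi}\Big[\sum_aC_\varphi^a(2M_a+m)
 +6\lambda m\Big].
 \label{dm}
\end{align}

The kernel is determined by the static modes. Their Yang-Mills
contribution is $g^2T^2C_A\,c_{\rm YM}$, with $C_A=2$ for SU(2) and
(\cite{CH}, equation (20))
\begin{align}
 c_{\rm YM}(l)={}&\frac{7}{32l^3}
 -\frac{M+2\frac{l^2-M^2}{l}\arctan\frac lM}{4\pi(l^2+M^2)^2}
 +\frac{M-\frac{l^2+4M^2}{2l}\arctan\frac l{2M}}{8\pi l^4}
 -\frac{\arctan\frac lM}{2\pi l(l^2+M^2)}\nonumber\\
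 &+\frac{\arctan\frac l{2M}}{2\pi l^3}
 +\frac{M}{4\pi(l^2+M^2)}\Big[\frac3{l^2+4M^2}-\frac2{l^2+M^2}
 -\frac1{l^2}\Big],
\end{align}
where $M=M_W$. The static Higgs field enters through the one-loop
self-energies
\begin{align}
 \delta\Pi_{\rm T}=\frac{g_a^2T}{8\pi}
 \Big[\frac{l^2+4m^2}{2l}\arctan\frac l{2m}-m\Big],\qquad
 \delta\Pi_{\rm L}=-\frac{g_a^2Tm}{4\pi},
\end{align}
since the doublet has index $1/2$ for both groups. Such scalar loops were
studied by Ghiglieri and Kim \cite{GK}, who also discuss the electroweak
case. Thus
\begin{align}
 \delta c_a=2g^2T^2c_{\rm YM}\,\delta_{aW}
 -\frac{T\,\delta\Pi_{\rm T}}{l^4}
 +\frac{T\,\delta\Pi_{\rm L}}{(l^2+M_a^2)^2}.
\end{align}

The operator acting on $\vec f$ in \eqref{inteq} is complex symmetric.
Its first order variation therefore involves only the LO solution. We
obtain $\delta\Gamma^{\rm LPM}$ from \eqref{LPM} by replacing $I$ with
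\begin{align}
 \delta I=-\frac12{\rm Re}\int_{\vec h}\bigg\{
 i\,\vec f^2\sum_j\frac{\delta m_j^2}{2p_j}
 +\frac12\sum_a\sum_{\{ij\}}C^a_{ij}\int_{\vec l_\perp}\delta c_a
 \big[\vec f(\vec h)-\vec f(\vec h+p_k\vec l_\perp)\big]^2\bigg\}.
 \label{dI}
\end{align}
The squares are taken without complex conjugation. At large $\vec h$ one
has $\vec f\simeq-2i\vec h/\delta E$, so the divergent part of the first
term is imaginary and drops out. The second term converges because
$\delta c_a=O(l^{-3})$ for both small and large $l$. If one energy $p_i$
tends to zero, the same expansion in $1/\delta E$ gives
$\delta I=O(p_i^2)$, which cancels the singularity in \eqref{LPM}. If all
energies are small, the integrand grows at most like their inverse, which
is integrable. Hence $\delta\Gamma^{\rm LPM}$ is finite and of order
$h_e^2g^3T^3$, without a logarithm of $g$.

\section{Semi-collinear processes}
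\label{s:sc}

\subsection{Soft gauge boson}

For $\delta E\sim gT$ we have $|\vec h|\sim\sqrt g\,T^2$. The masses can
be neglected, a single interaction suffices, and it changes $\vec h$ only
slightly. The virtual state has the wave function
$\bm\psi=\vec h/\delta E$. The transverse Lorentz force $\bm{\mathcal E}$
changes $\vec h$ at the rate $g(p_et_\ell-p_\ell t_e)\bm{\mathcal E}$,
where the $t_i$ are the generators. The square of this charge factor is
\begin{align}
 \mathcal C=C_\ell\,p_e^2+C_e\,p_\ell^2+2C_{\ell e}\,p_\ell p_e .
\end{align}
Spin couplings and longitudinal kicks are of higher order, as in
\cite{photon,GMT}. With
$\sum_{ij}(\partial_i\psi_j)^2=8(p_\ell p_ep_\varphi)^2/|\vec h|^4$ the
golden rule gives
\begin{align}
 I=\frac{\mathcal C}{2}\int_{\vec h}\sum_{ij}(\partial_i\psi_j)^2\,
 \hat q(\delta E)
 =\frac{|p_\ell p_ep_\varphi|}{2\pi}\,\mathcal C
 \int_0^\infty\frac{d\omega}{\omega^2}\,\hat q(\omega).
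\end{align}
Here $\hat q(\omega)$ is the power spectrum of $\bm{\mathcal E}$ along
the trajectory. Equation \eqref{sumrule} with $J^-=0$, $J^0=l_i$ and
$J\cdot J=-\omega^2$ reproduces the expression of \cite{photon},
\begin{align}
 \hat q(\omega)=T\int_{\vec l_\perp}
 \Big[\vec l_\perp^2\Delta+\frac{2\omega^2}{\vec l^2}\Big],\qquad
 \vec l^2=\vec l_\perp^2+\omega^2 .
\end{align}
The first term at $\omega=0$ is contained in $\Gamma^{\rm LPM}$. The
second is the limit of \eqref{M2} for a soft massless gauge boson. We
subtract both and integrate over $\vec l_\perp$, which leaves
\begin{align}
 \delta\Gamma^{{\rm sc},V}=-\frac{h_e^2}{128\pi^5}\int_0^\infty d\omega
 \Big[\ln\Big(1+\frac{M^2}{\omega^2}\Big)
 +\frac{M^2}{\omega^2}\ln\Big(1+\frac{\omega^2}{M^2}\Big)\Big]\J,
 \label{scV}
\end{align}
with
\begin{align}
 \J\equiv\int dp_\ell\,dp_e\,\frac{\F\,\mathcal C}{|p_\ell p_e|}.
 \label{Jdef}
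\end{align}

\subsection{Soft Higgs boson}

Now $\ell$, $e_{\rm R}$ and $V$ are hard, with $p_V=-p_\ell-p_e$. All
invariants are of order $gT^2\gg m^2$, so \eqref{M2} can be used. For the
hard particles $s_{ij}=\vec h^2/(p_ip_j)$, and therefore
$s_{eV}/s_{\ell V}=p_\ell/p_e$. The matrix element becomes
$4h_e^2\,\mathcal C/|p_\ell p_e|$ with $p_\ell$ and $p_e$ interchanged.
Since $\F$ is symmetric, this leads to the same integral $\J$.

The phase space of the hard particles is
\begin{align}
 \frac{dp_\ell\,dp_e}{8\pi^3}\int_{\vec h}
 \frac{2\pi\delta(|\delta E|-|\omega|)}{8|p_\ell p_ep_V|}
 =\frac{dp_\ell\,dp_e}{64\pi^3}.
\end{align}
For given $p_\ell$ and $p_e$ only one sign of $\omega$ is allowed. With
\eqref{measure} we obtain
$\frac{h_e^2}{16\pi^3}\int_0^\infty\frac{d\omega}{\pi}
\int_{\vec q_\perp}\J/N$. The LO rate contains this expression with $m=0$.
The difference is
\begin{align}
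 \delta\Gamma^{{\rm sc},\varphi}=-\frac{h_e^2}{64\pi^5}
 \int_0^\infty d\omega\,\ln\Big(1+\frac{m^2}{\omega^2}\Big)\,\J .
 \label{scH}
\end{align}

\subsection{Complete semi-collinear rate}

The integral $\J$ diverges when one of the three energies vanishes. With
lower limits $\epsilon_f$ for the leptons and $\epsilon_b$ for the hard
boson, appendix~\ref{a:J} gives
\begin{align}
 \J=T^2\bigg\{\frac{\pi^2}{4}\sum_fC_f\Big[\ln\frac T{\epsilon_f}+\kappa\Big]
 +2C_\varphi\Big[\ln\frac{T}{4\epsilon_b}+1\Big]\bigg\},\qquad
 \kappa\simeq-0.204 .
 \label{Jres}
\end{align}
A particle with small energy $p$ has the squared transverse momentum
$2|p|\omega$ relative to the other two. The cutoff $\qc$ thus corresponds
to $\epsilon=\qc^2/(2\omega)$. We use it in all cases except for the
leptons in \eqref{scH}, where we put $\epsilon_f=\Lambda$.

The weight in \eqref{scV} integrates to $2\pi M$. The substitution
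$\omega\to M^2/\omega$ interchanges its two terms, so the mean of
$\ln\omega$ is $\ln M$. For \eqref{scH} we use
\begin{align}
 \int_0^\infty d\omega\,\omega^s\ln\Big(1+\frac{m^2}{\omega^2}\Big)
 =\frac{\pi m^{1+s}}{(1+s)\cos(\pi s/2)} .
 \label{mellin}
\end{align}
This weight integrates to $\pi m$, and the mean of $\ln\omega$ is
$\ln m-1$. Altogether
\begin{align}
 \delta\Gamma^{\rm sc}={}&-\frac{h_e^2T^2}{256\pi^2}\sum_{a,f}C_f^a
 \Big[M_a\Big(\ln\frac{2M_aT}{\qc^2}+\kappa\Big)
 +m\Big(\ln\frac T\Lambda+\kappa\Big)\Big]\nonumber\\
 &-\frac{h_e^2T^2}{32\pi^4}\sum_aC_\varphi^a
 \Big[M_a\Big(\ln\frac{M_aT}{2\qc^2}+1\Big)
 +m\ln\frac{mT}{2\qc^2}\Big].
 \label{sc}
\end{align}

\section{Soft particles at the Yukawa vertex}
\label{s:soft}

\subsection{One soft lepton}

The Wilson lines of the two hard particles combine into one line in the
representation of the soft lepton. The rate is then proportional to the
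same light-cone correlator of soft fermions as photon production. Its
$O(g)$ correction was computed in \cite{photon}; see also section 7 of
\cite{GMT}. After the subtractions of section~\ref{s:count}, it amounts to
the shift $m_f^2\to m_f^2+\delta m_f^2$ in $m_f^2/(\vec r^2+m_f^2)$.

At this order one soft gauge boson is involved, so the two groups
contribute additively. The Higgs field does not enter, because it couples
to the lepton only through $h_e$ or through a further loop. From
\eqref{LOsoft} and \eqref{dm},
\begin{align}
 \delta\Gamma^{\rm lep}=\frac{h_e^2T}{32}\sum_f\int_{r<\qc}
 \frac{\vec r^2\,\delta m_f^2}{(\vec r^2+m_f^2)^2}
 =-\frac{h_e^2T^2}{256\pi^2}\sum_{a,f}C_f^aM_a
 \Big[\ln\frac{\qc^2}{m_f^2}-1\Big].
 \label{lep}
\end{align}

\subsection{Soft Higgs field}

A hard lepton with momentum $k$ along $v$ changes its helicity in the
conversion $\ell\leftrightarrow e_{\rm R}$. The spinor product at the
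vertex is half the deflection angle, so the lepton couples to
$h_e(D_x\pm iD_y)\varphi/(2k)$. A coupling without a transverse index is
forbidden by angular momentum conservation. We multiply the conversion
rate by $2f_{\rm F}(1-f_{\rm F})/T$, sum over isospin and integrate over
$\vec k$. This gives
\begin{align}
 \Gamma=\frac{h_e^2}{4\pi^2}\int dt\,
 \big\langle[\,\mathcal UD_i\varphi]^\dagger(tv)\;
 [\,\mathcal UD_i\varphi](0)\big\rangle .
 \label{softH}
\end{align}
Here $i=x,y$ is summed over, the correlator is per isospin component, and
$\mathcal U$ is the Wilson line along $v$ in the Higgs representation.

At tree level \eqref{softH} vanishes, since $q^-\neq0$ for a Higgs boson
on its mass shell. The first contribution is the square of the amplitude
with one Higgs boson $Q$ and one gauge boson $L$, with
$q^-=-l^-=\omega$. Define
\begin{align}
 \vec r=\vec q_\perp+\vec l_\perp,\qquad R=m^2-(Q+L)^2=\vec r^2+m^2 .
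\end{align}
The gauge boson can attach to the Higgs line, to $D_i$, or to
$\mathcal U$. Up to a phase and the charge, the sum of these terms is
$J_i\cdot A$ with
\begin{align}
 J_i^\mu=\frac{r_i}{R}(2Q+L)^\mu-e_i^\mu-\frac{q_i}{\omega}v^\mu ,
\end{align}
where $e_i$ is the spatial unit vector. It is gauge invariant,
$J_i\cdot L=-r_i+l_i+q_i=0$, and it satisfies the assumptions of
\eqref{sumrule}. At $l^0=0$ we have
$(2Q+L)^2=2m^2-2\vec r^2+\vec l^2$ and find
\begin{align}
 J_i^0=\frac1\omega\Big(\frac NRr_i-q_i\Big),\qquad
 J_i^-=\frac{\omega r_i}{R},\qquad
 -\sum_iJ_i\cdot J_i=\frac{2(r^4+m^4)-r^2\vec l^2}{R^2}.
\end{align}
The last term cancels against $(J^-/l^-)^2$ in \eqref{sumrule}. With
\eqref{measure}, and with $\vec l=(\vec l_\perp,\omega)$ as a
three-dimensional integration variable,
\begin{align}
 \Gamma=\frac{h_e^2T^2C_\varphi}{4\pi^2}\int_{r<\qc}\int_{\vec l}\frac1N
 \bigg[\frac{\Delta}{\omega^2}\Big(\frac NR\vec r-\vec q_\perp\Big)^2
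 +\frac{2(r^4+m^4)}{R^2\,\vec l^2}\bigg].
 \label{softH2}
\end{align}

Two parts of this are already in the LO rate. For $\omega\to0$ the Higgs
energy is large and $N\,d\omega/\omega^2=2|dq^+|$. The first term is then
the single scattering approximation to \eqref{LPM} at small $p_\varphi$.
We remove it by subtracting the coefficient of $1/\omega^2$ at
$\omega=0$. For $m=M=0$ the square bracket is $2/\vec l^2$. This is the
contribution of \eqref{M2} for two soft bosons, where
$\sum|\mathcal M|^2=4h_e^2C_\varphi$, and it is subtracted as well. The
remaining integrals are done in appendix~\ref{a:H}, with the result
\begin{align}
 \delta\Gamma^\varphi=-\frac{h_e^2T^2}{32\pi^4}\sum_aC_\varphi^a
 \bigg\{&(m+M_a)\ln\frac{\qc^2}{m(m+M_a)}+\frac{M_a}2
 +\Big(4+\frac{\pi^2}4\Big)m\nonumber\\
 &-\frac{m(m+M_a)}{M_a}\ln\Big(1+\frac{M_a}m\Big)\bigg\}.
 \label{phi}
\end{align}

\subsection{Three soft particles}

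The Yukawa vertex has no hard thermal loop, because the leading numerator
of each triangle diagram is proportional to the square of the loop
momentum. So \eqref{kubo} is a product of three resummed propagators.
With $\F\simeq T/(4|q^0|)$ and $Q=(E,\vec q)$, $E^2=\vec q^2+m^2$,
\begin{align}
 \Gamma=\frac{h_e^2}{2}\int_{\vec q}\frac{\Phi}{E^2},\qquad
 \Phi(q;m_\ell,m_e)=\int_P\tr\big[\rho_\ell(P)\rho_e(Q-P)\big].
 \label{Phi}
\end{align}
Lepton energies are restricted to be below $\Lambda$. The spectral
functions are $\rho=i(S^{\rm ret}-S^{\rm adv})$, with
\begin{align}
 S_\ell=\frac{\sigma\cdot(P-\Sigma)}{P^2-m_\ell^2+\Sigma^2},\qquad
 \Sigma^\mu=\frac{m_\ell^2}{2}\int\frac{d\Omega_{\vec n}}{4\pi}
 \frac{n^\mu}{n\cdot P},\qquad n=(1,\vec n).
\end{align}
For $S_e$ one replaces $\sigma\to\bar\sigma$ and $m_\ell\to m_e$. We
decompose
\begin{align}
 \Phi(q;m_\ell,m_e)=\Phi(q;m_\ell,0)+\Phi(q;0,m_e)-\Phi(q;0,0)
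 +\widetilde\Phi(q).
 \label{decomp}
\end{align}

In the first term the electron is free, with momentum $-kv$, and
\begin{align}
 \Phi(q;m_\ell,0)=\frac1{4\pi^2}\int\frac{d\Omega_{\vec v}}{4\pi}
 \int_{-\Lambda}^\Lambda dk\,k^2\,
 \tr\big[\bar\sigma\cdot v\,\rho_\ell(Q+kv)\big].
\end{align}
The retarded propagator is analytic for ${\rm Im}\,k>0$, so the contour
can be moved to the arc $|k|=\Lambda$. There, with
$\delta\equiv m^2-m_\ell^2$,
\begin{align}
 \tr[\bar\sigma\cdot v\,S_\ell]=\frac{1}{2k\omega+\delta}
 \Big[2\omega-\frac{m_\ell^2}{k}
 +\frac{m_\ell^2}{k^2}\Big(q^z+\frac\omega2\ln\frac{2k}\omega\Big)\Big]
 +O(k^{-4}\ln k).
\end{align}
Only the $k^{-3}$ term contributes to the imaginary part of the integral.
Using $q^z=(\vec q_\perp^2+m^2-\omega^2)/(2\omega)$ we get
\begin{align}
 \int_{-\Lambda}^\Lambda\frac{dk}{2\pi}\,k^2\,
 \tr[\bar\sigma\cdot v\,\rho_\ell]
 =\frac{m^4+m_\ell^2\vec q_\perp^2}{4\omega^2}
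 +\frac{m_\ell^2}4\Big(\ln\frac{2\Lambda}{|\omega|}-1\Big).
 \label{arc}
\end{align}

The $\omega^{-2}$ term is the sum of two LO contributions. These are the
collinear decay, at $k=-\delta/(2\omega)$, and the soft exchange
\eqref{LOsoft}, at $k\simeq-q^+$. Indeed,
\begin{align}
 \frac{\delta^2}{4\omega^2}\,
 \frac{\vec q_\perp^2}{\vec q_\perp^2+m_\ell^2}
 +\frac{(\vec q_\perp^2+m^2)^2}{4\omega^2}\,
 \frac{m_\ell^2}{\vec q_\perp^2+m_\ell^2}
 =\frac{m^4+m_\ell^2\vec q_\perp^2}{4\omega^2}.
\end{align}
At LO they come with the weight $1/N$ taken at $\omega=0$. We subtract
them, and then the value of the remainder at $m=0$, which belongs to hard
scattering. This leaves
\begin{align}
 \frac{h_e^2}{16\pi}\int\frac{d\omega}{2\pi}\int_{\vec q_\perp}
 \bigg\{\frac1N\Big[m_\ell^2\Big(\ln\frac{2\Lambda}{|\omega|}-1\Big)
 -\frac{m^4+m_\ell^2\vec q_\perp^2}{\vec q_\perp^2+m^2}\Big]
 -(m\to0)\bigg\}.
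\end{align}
By \eqref{mellin} the first term integrates to
$-m_\ell^2m\ln(2\Lambda/m)/(4\pi)$. The second gives
$(2m_\ell^2m-m^3)/(4\pi)$. The first three terms of \eqref{decomp}
therefore contribute
\begin{align}
 \delta\Gamma^{\rm 3s}=-\frac{h_e^2\,m}{64\pi^2}
 \Big[m^2+\sum_fm_f^2\Big(\ln\frac{2\Lambda}m-2\Big)\Big].
 \label{3s}
\end{align}

The function $\widetilde\Phi$ is \eqref{Phi} with the free spectral
function subtracted from both $\rho_\ell$ and $\rho_e$. It is finite for
$\Lambda\to\infty$, since each logarithmic divergence depends on only one
lepton mass. For the same reason the LO soft and hard terms drop out of
it. The collision term of \eqref{inteq} is of higher order at soft
momenta. Only the collinear decay has to be subtracted, and it gives the
large $q$ limit
\begin{gather}
 \widetilde\Phi_\infty=\frac1{8\pi}
 \big[d(m_\ell,m_e)-d(m_\ell,0)-d(0,m_e)+d(0,0)\big],\\
 d(m_1,m_2)=\int_0^1dx\,
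 \max\Big(0,\;m^2-\frac{m_1^2}x-\frac{m_2^2}{1-x}\Big).
\end{gather}
Thus the last contribution is
\begin{align}
 \delta\Gamma^{\ell e}=\frac{h_e^2}{4\pi^2}\int_0^\infty dq
 \Big[\frac{q^2}{q^2+m^2}\,\widetilde\Phi(q)-\widetilde\Phi_\infty\Big].
 \label{le}
\end{align}
The integrand falls off like $q^{-2}$, up to logarithms. When both leptons
carry a finite fraction of $q$, the expansion is in $m_i^2/q^2$. When one
of them has a momentum $P\sim m$, the $1/q$ term is odd in $P$, while
$\rho(P)$ is even. So \eqref{le} converges and depends only on the three
masses. Appendix~\ref{a:le} evaluates it for light leptons.

\section{Results and discussion}
\label{s:res}

We add \eqref{sc}, \eqref{lep}, \eqref{phi}, \eqref{3s} and the two
integrals. Both cutoffs cancel. Up to terms of order $h_e^2g^4T^3$ times
logarithms, the rate coefficient is
\begin{align}
 \Gamma=\Gamma^{\rm LO}&+\delta\Gamma^{\rm LPM}+\delta\Gamma^{\ell e}
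 -\frac{h_e^2T^2}{256\pi^2}\sum_{a,f}C_f^aM_a
 \Big[\ln\frac{2M_aT}{m_f^2}+\kappa-1\Big]\nonumber\\
 &-\frac{h_e^2\,m}{64\pi^2}\Big[m^2+\sum_fm_f^2
 \Big(\ln\frac{2T}m+\kappa-2\Big)\Big]
 -\frac{h_e^2T^2}{32\pi^4}\sum_aC_\varphi^a\,\mathcal A(M_a),
 \label{result}
\end{align}
where
\begin{align}
 \mathcal A(M)={}&M\Big[\ln\frac{MT}{2m(m+M)}+\frac32\Big]
 +m\Big[\ln\frac{T}{2(m+M)}+4+\frac{\pi^2}4\Big]\nonumber\\
 &-\frac{m(m+M)}{M}\ln\Big(1+\frac Mm\Big).
\end{align}
Here $\Gamma^{\rm LO}$ is the result of \cite{BS} and $\kappa$ is the
number \eqref{kappa}. The terms $\delta\Gamma^{\rm LPM}$ and
$\delta\Gamma^{\ell e}$ are defined by \eqref{dI} and \eqref{le}. With the
susceptibility from appendix~\ref{a:sus}, the NLO equilibration rate is
\begin{align}
 \gamma=\bigg[\frac{4266}{481}
 +\Big(\frac{135}{481}\Big)^2\frac{m}{\pi T}\bigg]\frac{\Gamma}{T^2}.
 \label{gamma}
\end{align}

The two integrals contain no logarithm of the coupling. The dominant
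correction at weak coupling is therefore fully explicit,
\begin{align}
 \Gamma-\Gamma^{\rm LO}=-h_e^2T^2\ln\frac1g\,\sum_a(M_a+m)
 \bigg[\frac{C_\ell^a+C_e^a}{256\pi^2}+\frac{C_\varphi^a}{32\pi^4}\bigg]
 +O(h_e^2g^3T^3).
 \label{log}
\end{align}
It is negative, and the Higgs mass enters it on the same footing as the
Debye masses.

The cancellation of the cutoffs is a test of the calculation. It takes
place separately for the four structures $C_fM$, $C_fm$, $C_\varphi M$ and
$C_\varphi m$, and each time between two terms obtained by different
methods. The $m^3$ term can be checked directly. For massless leptons the
decay contributes $h_e^2m^2/(16\pi^3T)\int dp_\ell\,dp_e\,\F$, with the
exact kinematic condition $4p_\ell p_e>m^2$ in place of the collinear one,
$p_\ell p_e>0$. The integral of $\F\simeq T/(4|p_\ell+p_e|)$ over the
excluded domain is $\pi mT/4$. This reproduces $-h_e^2m^3/(64\pi^2)$.

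Near the LO equilibration temperature, $8.5\cdot10^4$~GeV \cite{BS},
representative parameters are $g^2=0.37$, $g'^2=0.14$ and $m=0.47\,T$. The
three explicit terms in \eqref{result} are then $-2.4$, $-1.0$ and $-2.7$
in units of $10^{-4}h_e^2T^3$. This is to be compared with
$\Gamma^{\rm LO}\simeq16$ in the same units \cite{BS}. The correction to
the susceptibility in \eqref{gamma} is only about $0.1\%$. In \cite{BS} the
LO rate changes by less than $3\%$ when the renormalization scale is
doubled. That variation does not probe the $O(g)$ terms, which are
individually several times larger.

These numbers are not the net correction. We have not evaluated
$\delta\Gamma^{\rm LPM}$ and $\delta\Gamma^{\ell e}$ numerically, and so we
do not quote a new equilibration temperature. The light-lepton
approximation \eqref{lelight} gives $-0.5$ for $\delta\Gamma^{\ell e}$,
but this is only indicative, since $m_\ell+m_e\simeq m$. In photon
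production the contributions of the different regions largely compensate
each other \cite{photon}, and the same may happen here. Evaluating
\eqref{dI} requires only the LO solution of \eqref{inteq}.

To summarize, equations \eqref{result} and \eqref{gamma} extend the
equilibration rate of right-handed electrons by one order in the
couplings. The ratio $\Gamma/h_e^2$ does not depend on the flavor, so
\eqref{result} also applies to right-handed muons and taus.

\appendix

\section{Susceptibilities}
\label{a:sus}

The $O(g)$ correction to $\chi$ comes from the static Higgs mode
\cite{BL}. This mode contributes $\frac{T}{3\pi}(m^2-\mu_\varphi^2)^{3/2}$
to the pressure, where $\mu_\varphi=\mu_Y/2$ and $Y$ is the hypercharge.
Only $\chi_{YY}$ changes, by $-Tm/(4\pi)$, so that
$\delta(\chi^{-1})_{LL}=[(\chi^{-1})_{LY}]^2\,Tm/(4\pi)$. Inserting the LO
values $(\chi^{-1})_{LL}=4266/(481T^2)$ and
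$(\chi^{-1})_{LY}=270/(481T^2)$ from \cite{BS} gives \eqref{gamma}.

\section{Integrals appearing in the semi-collinear rate}
\label{a:J}

We set $T=1$ and $q=p_\ell+p_e$. Then
\begin{align}
 \frac{\mathcal C}{|p_\ell p_e|}=\sgn(p_\ell p_e)
 \Big[C_\ell\frac q{p_\ell}+C_e\frac q{p_e}-C_\varphi\Big].
\end{align}
Each of the three terms needs only one of the cutoffs. For the last one we
write
$\F=[\tanh\frac{p_\ell}2+\tanh\frac{p_e}2]/(8\sinh^2\frac q2)$ for $q>0$,
and integrate at fixed $q=2x$,
\begin{align}
 \int dp_\ell\,dp_e\,\F\sgn(p_\ell p_e)
 =\int_{\epsilon_b/2}^\infty dx\,\frac{4\ln\cosh x-2x}{\sinh^2x}
 =2\ln(4\epsilon_b)-2 .
\end{align}

For the first term we fix $p=p_\ell>0$ and use
\begin{align}
 \frac{\cosh\frac p2}{\cosh\frac{q-p}2\,\sinh\frac q2}
 =\coth\frac q2-\tanh\frac{q-p}2 .
\end{align}
The integral of $q$ times this function over the real axis is
$\pi^2+p^2$. The interval $0<q<p$ has to be counted with the opposite
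sign. Therefore
\begin{align}
 \int dp_\ell\,dp_e\,\F\sgn(p_\ell p_e)\frac q{p_\ell}
 =\int_{\epsilon_\ell}^\infty dp\,
 \frac{\pi^2+p^2-2H(p)}{4p\cosh^2\frac p2},
\end{align}
with
\begin{align}
 H(p)&=\int_0^pdq\,q\Big[\coth\frac q2+\tanh\frac{p-q}2\Big]\nonumber\\
 &=p^2+\frac{\pi^2}2+2p\ln\frac{1-e^{-p}}2
 -4\sum_{n\ \rm odd}\frac{e^{-np}}{n^2}.
\end{align}
The Mellin transform $\int_0^\infty dp\,p^s/(4\cosh^2\frac p2)$ equals
$s!\,(1-2^{1-s})\zeta(s)$. Expanding it around $s=-1$ and evaluating it at
$s=1$ gives \eqref{Jres}, with
\begin{align}
 \kappa=-12\zeta'(-1)-\frac43\ln2-\gamma_{\rm E}
 +\frac4{\pi^2}(\ln2-2K),\qquad
 K=\int_0^\infty\frac{dp\,H(p)}{4p\cosh^2\frac p2}.
 \label{kappa}
\end{align}
The integrand of $K$ is even and analytic for $|{\rm Im}\,p|<\pi$, so the
trapezoidal rule converges exponentially. With unit steps it can be summed
by hand,
$K\simeq0.2500+0.4200+0.2645+0.1396+0.0670+0.0305+0.0134+\dots\simeq1.195$.
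This gives $\kappa\simeq-0.204$.

\section{Integrals appearing in the soft Higgs rate}
\label{a:H}

In \eqref{softH2} we have $N=R-2\vec r\cdot\vec l_\perp+\vec l^2$ and
$\vec q_\perp^2=N-m^2-\omega^2$. Dropping terms which are odd in
$\vec l_\perp$,
\begin{align}
 \frac1N\Big(\frac NR\vec r-\vec q_\perp\Big)^2\;\to\;
 m^2\Big(\frac1R-\frac1N\Big)+\frac{r^2\vec l^2}{R^2}-\frac{\omega^2}N .
\end{align}
We denote the subtraction at $\omega=0$ by a prime. We need
\begin{align}
 \int'_{\vec l}\frac{\vec l^2\Delta}{\omega^2}=-\frac M{4\pi},\qquad
 \int_{\vec l}\frac1{N(\vec l^2+M^2)}=B(m+M),\qquad
 B(z)\equiv\frac{\arctan(r/z)}{4\pi r}.
\end{align}
After both subtractions the $\vec l$ integral in \eqref{softH2} is
\begin{align}
 m^2X-\frac{Mr^2}{4\pi R^2}+B(m)+B(m+M)-\frac1{4r}
 -\frac{4m^2r^2}{R^2}B(m),
 \label{sr}
\end{align}
where $X=\int'_{\vec l}\,(R^{-1}-N^{-1})\Delta/\omega^2$. For $X$ we first
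integrate over $\vec r$ and then over $\vec l_\perp$,
\begin{align}
 m^2\int_{\vec r}X&=\frac{m^2}{16\pi^3}\int_0^\infty\frac{d\omega}{\omega^2}
 \ln\Big(1+\frac{\omega^2}{m^2}\Big)\ln\Big(1+\frac{M^2}{\omega^2}\Big)
 \nonumber\\
 &=\frac m{8\pi^2}\Big[\Big(1+\frac mM\Big)\ln\Big(1+\frac Mm\Big)-1\Big].
\end{align}
The last step is verified by differentiating with respect to $M$. The
other integrals over $r<\qc$ are
\begin{gather}
 \int_{\vec r}\frac{r^2}{R^2}=\frac1{2\pi}\Big[\ln\frac\qc m-\frac12\Big],
 \qquad
 \int_{\vec r}\Big[B(z)-\frac1{8r}\Big]
 =-\frac z{8\pi^2}\Big[\ln\frac\qc z+1\Big],\\
 \int_{\vec r}\frac{4m^2r^2}{R^2}B(m)
 =\frac m{8\pi^2}\Big(1+\frac{\pi^2}4\Big).
\end{gather}
Inserting them into \eqref{sr} yields \eqref{phi}.

\section{The two-lepton term for light leptons}
\label{a:le}

To first order in $m_f^2$ the propagator changes by
$\sigma\cdot(m_f^2P/P^4-\Sigma/P^2)$. In position space, for $t>0$, the
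change of $\rho_f$ is
\begin{align}
 -\frac{m_f^2}{8\pi}\,\sigma\cdot\big[2x\,\delta(x^2)-U\theta(x^2)\big],
 \qquad U^\mu=\int\frac{d\Omega_{\vec n}}{4\pi}\frac{n^\mu}{n\cdot x}.
\end{align}
The function $\widetilde\Phi$ is the Fourier transform of the trace of
two such factors. Since $x\cdot U=1$, the terms supported on the light
cone are Lorentz invariant. They give a $q$-independent constant, which
must be $\widetilde\Phi_\infty\simeq m_\ell^2m_e^2/(4\pi m^2)$. Inside the
cone, with $|\vec x|=t\tanh y$,
\begin{align}
 U^2=\frac{w(y)}{\vec x^2},\qquad
 w(y)=y^2-(y\coth y-1)^2=\frac d{dy}\big(y^2\coth y-y\big).
\end{align}
Integrating over the proper time and the angles,
\begin{align}
 \widetilde\Phi(q)\simeq\frac{m_\ell^2m_e^2}{4\pi}
 \bigg[\frac1{m^2}-\int_0^\infty\frac{dy\,w(y)}{q^2+m^2\cosh^2y}\bigg].
\end{align}
This approaches its limit like $q^{-2}\ln^2q$, in agreement with the
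argument below \eqref{le}. With
$\int_0^\infty dy\,w/(1+\cosh y)=2\pi^2/9-1/3$ we find
\begin{align}
 \delta\Gamma^{\ell e}\simeq
 -\frac{\pi^2+3}{144\pi^2}\,\frac{h_e^2\,m_\ell^2m_e^2}{m}
 \qquad(m_\ell,m_e\ll m).
 \label{lelight}
\end{align}

\end{document}
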